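# Ellipticity-insensitive microwave electrometry using dressed Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Autler-Townes doublet of an alkali $S\leftrightarrow P$ Rydberg transition does not depend on the orientation of a linearly polarized microwave field, but it breaks up when the field is elliptical. We prove that no other pair of alkali levels avoids this. Among all dipole transitions $J\leftrightarrow J'$, only $0\leftrightarrow1$, $1\leftrightarrow1$ and $1\leftrightarrow2$ have a split line whose position is independent of ellipticity. We then show that three resonant auxiliary fields turn $S_{1/2}\leftrightarrow P_{3/2}$ into an effective $0\leftrightarrow1$ transition. A signal of any polarization, arriving from any direction, then produces one and the same doublet, up to a correction quadratic in the ratio of signal to dressing. We bound this correction uniformly in the polarization. At a ratio of $1/10$ it changes the splitting by less than $1.1\%$. In the weak-signal limit the splitting is the largest that such dressing allows.

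## I. Introduction

Rydberg atoms convert the amplitude of a microwave field into a frequency. A field resonant with two Rydberg levels produces an Autler-Townes (AT) splitting, and a calculable dipole moment links this splitting to the amplitude [1,2]. The splitting is usually read out by electromagnetically induced transparency (EIT) [3].

Such a measurement should not require knowledge of the polarization. Cloutman *et al.* [4] showed that the dressed eigenenergies are unchanged when a *linear* polarization is rotated. They counted these eigenenergies for all $J\leftrightarrow J'$ and observed an orientation-independent doublet on $S\leftrightarrow P$ transitions. Yuan *et al.* [5] used the same property to build an isotropic antenna for linearly polarized waves.

In practice, scattering often makes the field at the atoms elliptical, and additional lines then appear [6,7]. Existing methods recover the amplitude from a response that depends on the polarization. El Bekai *et al.* [7] combine the splittings of two doublets, Wang *et al.* [8] fit the spectrum of a spin-polarized sample, and Elgee *et al.* [9] combine three heterodyne signals.

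In this paper we make the spectrum itself independent of the polarization. Section II shows that no isolated alkali transition has even one split line with this property. Section III constructs a dressed alkali transition on which the whole doublet has it, with an explicit error bound. To our knowledge, neither result has been given before. The work is theoretical. We use the dipole and rotating-wave approximations and neglect Rydberg hyperfine structure.

## II. Ellipticity-dependent eigenenergies

Consider a resonant field of amplitude $E$ and complex unit polarization vector $\boldsymbol\epsilon$. We label its spherical components $\epsilon_+,\epsilon_0,\epsilon_-$ by the change of $m$ that they produce. The Hamiltonian is $\frac\hbar2(V+V^\dagger)$, where $V$ is the matrix of Rabi frequencies from level $J$ to level $J'$. Its nonzero eigenvalues are $\pm\hbar/2$ times the nonzero singular values of $V$ [10].

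Up to a rotation and a phase, $\boldsymbol\epsilon$ is fixed by

$$
\ell=|\boldsymbol\epsilon\cdot\boldsymbol\epsilon|=\sqrt{1-S_3^2},\tag{1}
$$

where $S_3$ is the normalized circular Stokes parameter. The eigenenergies therefore depend on the polarization only through $\ell$. Reference [4] treats $\ell=1$.

For an $S\leftrightarrow P$ transition with radial matrix element $R$, define

$$
\Omega=\frac{eE|R|}{3\hbar}.\tag{2}
$$

The splittings are $\Omega\sqrt{1\pm S_3}$ for $S_{1/2}\leftrightarrow P_{1/2}$ [7] and $\Omega\sqrt{2\pm S_3}$ for $S_{1/2}\leftrightarrow P_{3/2}$ [5]. Even on the second transition, passing from linear to circular polarization changes them by $+22\%$ and $-29\%$. Other transitions of low angular momentum are treated in Refs. [6,11] and in work reviewed in Ref. [7].

For arbitrary angular momenta and every $0<\ell<1$, the number of distinct eigenenergies is (see Appendix A)

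$$
N_{\rm eig}=\begin{cases}
2(J+J')+1, & J\ne J',\\
2(J+J')+2, & J=J',\ 2J\text{ odd},\\
J+J'+1, & J=J',\ 2J\text{ even}.
\end{cases}\tag{3}
$$

This extends the count of Ref. [4] to elliptical fields.

One might hope that one of these many lines stays fixed and could serve as an amplitude reference. Appendix B decides when this happens. *A nonzero eigenenergy is constant on an interval of $\ell$ if and only if the transition is*

$$
0\leftrightarrow1,\qquad 1\leftrightarrow1,\qquad\text{or}\qquad 1\leftrightarrow2.\tag{4}
$$

Alkali fine-structure levels have half-integer $J$. Every split line of every alkali transition therefore moves with the ellipticity.

The first case in Eq. (4) is elementary and suggests a remedy. A $J=0$ state couples with equal strength to three orthogonal partners, one for each $\epsilon_q$. The polarization selects the superposition of partners that is driven, but it does not affect the Rabi frequency.

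## III. Dressed electrometer

### A. $S_{1/2}\leftrightarrow P_{3/2}$ transition with auxiliary fields

Let the signal couple a laser-probed $S_{1/2}$ level $S$ to a $P_{3/2}$ level $P$. We write $\uparrow,\downarrow$ for $m=\pm\frac12$ in any $J=\frac12$ level. The signal acts as

$$
\begin{aligned}
V|S{\uparrow}\rangle&=\Omega\left(\sqrt3\,\epsilon_+|P,\tfrac32\rangle+\sqrt2\,\epsilon_0|P,\tfrac12\rangle+\epsilon_-|P,-\tfrac12\rangle\right),\\
V|S{\downarrow}\rangle&=\Omega\left(\epsilon_+|P,\tfrac12\rangle+\sqrt2\,\epsilon_0|P,-\tfrac12\rangle+\sqrt3\,\epsilon_-|P,-\tfrac32\rangle\right).
\end{aligned}\tag{5}
$$

This differs from a $0\leftrightarrow1$ transition in two ways. The three lines from $|S{\uparrow}\rangle$ have strengths $3:2:1$, and $|S{\downarrow}\rangle$ shares their partner states. We use dark states [12] to weaken the two stronger lines without shifting them, and we split $|S{\downarrow}\rangle$ away from resonance.

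Choose a further $S_{1/2}$ level $X$ and two $P_{1/2}$ levels $Y$ and $Z$. Apply three resonant fields, all propagating along $z$:

1. A circularly polarized field on $P\leftrightarrow X$, with $m_X=m_P-1$.
2. An elliptically polarized field on $X\leftrightarrow Y$, whose circular components have intensities in the ratio $3:2$.
3. A circularly polarized field on $S\leftrightarrow Z$, with $m_Z=m_S+1$.

The selection rules produce three disjoint chains. We set their Rabi frequencies to

$$
\begin{gathered}
|P,\tfrac32\rangle\ \overset{\Omega_1}{\longleftrightarrow}\ |X{\uparrow}\rangle\ \overset{\Omega_1/\sqrt2}{\longleftrightarrow}\ |Y{\downarrow}\rangle,\\
|P,\tfrac12\rangle\ \overset{\Omega_1/\sqrt3}{\longleftrightarrow}\ |X{\downarrow}\rangle\ \overset{\Omega_1/\sqrt3}{\longleftrightarrow}\ |Y{\uparrow}\rangle,\\
|S{\downarrow}\rangle\ \overset{\Omega_3}{\longleftrightarrow}\ |Z{\uparrow}\rangle .
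\end{gathered}\tag{6}
$$

The ratio of the two $P\leftrightarrow X$ couplings is a Clebsch-Gordan coefficient. The two $X\leftrightarrow Y$ couplings are set by the circular components of field 2. All auxiliary phases can be absorbed into the basis states, so the fields need no phase lock. The five levels form the open chain $Z$–$S$–$P$–$X$–$Y$, so the full twelve-state Hamiltonian $H$, including the signal, is time independent in a rotating frame.

Without the signal, $|S{\uparrow}\rangle$ has zero energy, as do

$$
|D_+\rangle=\frac{|P,\frac32\rangle-\sqrt2\,|Y{\downarrow}\rangle}{\sqrt3},\qquad
|D_0\rangle=\frac{|P,\frac12\rangle-|Y{\uparrow}\rangle}{\sqrt2},\qquad
|D_-\rangle=|P,-\tfrac12\rangle.\tag{7}
$$

The $P$ fractions of these states are $\frac13$, $\frac12$ and $1$, which cancel the line strengths $3:2:1$. The other two zero-energy states, $|P,-\frac32\rangle$ and $|Z{\downarrow}\rangle$, are not coupled to $|S{\uparrow}\rangle$. Projecting Eq. (5) on the zero-energy subspace gives

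$$
H_{\rm eff}=\frac{\hbar\Omega}{2}\sum_{q}\epsilon_q|D_q\rangle\langle S{\uparrow}|+\text{H.c.}\tag{8}
$$

This is a tripod linkage [13] with three equal legs, which is the Hamiltonian of a $0\leftrightarrow1$ transition. Its splitting is $\Omega$ for every $\boldsymbol\epsilon$.

Any two polarizations in Eq. (8) are related by a unitary transformation of the three $D$ states alone. Suppose that the lasers do not couple to these states and that relaxation does not distinguish between them. Then a master equation built on Eq. (8) gives the same probe transmission for all polarizations, even with saturation and Doppler averaging.

### B. Spectrum at finite dressing

Equation (8) describes the limit of strong auxiliary fields. The next statement concerns the full Hamiltonian $H$ and is proved in Appendix C. Define

$$
\Gamma=\min\left(\frac{\Omega_1}{\sqrt3},\,\Omega_3\right),\qquad
\delta=\frac{3\Omega^2}{2\Omega_1^2-6\Omega^2}+\frac{5\Omega^2}{8(\Omega_3^2-\Omega^2)}.\tag{9}
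$$

*For $0<\Omega<\Gamma$ and every polarization, $H$ has exactly two nonzero eigenvalues of magnitude below $\hbar\Gamma/2$. They are simple and equal to $\pm\hbar\Omega_{\rm AT}/2$, where*

$$
\frac{\Omega}{\sqrt{1+\delta}}\le\Omega_{\rm AT}\le\Omega.\tag{10}
$$

*The state $|S{\uparrow}\rangle$ has the same weight $w/2$ in each of the two eigenstates, with*

$$
1-w\le\frac{\delta}{1+\delta-\Omega^2/\Gamma^2}.\tag{11}
$$

*The zero-energy eigenstates have no $S$ component, so there is no central peak.*

For $\Omega_1=\Omega_3=10\,\Omega$, the splitting is within $1.1\%$ of $\Omega$ for all polarizations, and $w>0.97$. For $\Omega_1=\Omega_3=20\,\Omega$, it is within $0.27\%$. The order of the error is sharp: $\epsilon_-=1$ gives $\Omega_{\rm AT}=\Omega$, while $\epsilon_0=1$ gives $\Omega_{\rm AT}/\Omega=1-3\Omega^2/(4\Omega_1^2)+O(\Omega^4/\Omega_1^4)$.

The bounds also control the line shape. Under weak optical excitation of $|S{\uparrow}\rangle$, the spectrum $F$ is the sum of a line profile $L\ge0$ over the eigenstates, weighted by their overlaps with $|S{\uparrow}\rangle$. By Eq. (10), each peak is displaced from $\pm\Omega/2$ by at most $\Omega\delta/4$. At every laser detuning $\Delta$ we therefore have

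$$
\left|F(\Delta)-\frac{L(\Delta-\Omega/2)+L(\Delta+\Omega/2)}2\right|
\le(1-w)\max L+\frac{\Omega\delta}{4}\max|L'|.\tag{12}
$$

A reading at one fixed laser frequency thus depends only on $E$, to this accuracy, even when the doublet is unresolved. The atoms need not be spin polarized, because $|S{\downarrow}\rangle$ has a weight of at most $1-w$ in the doublet.

### C. Largest attainable splitting

Consider any dressing that is time independent in the rotating frame and does not link $S$ to $P$, directly or through other levels. Let the signal be weak and act only on $S\leftrightarrow P$. A normalized probed state with $S$ component $\chi$ then has coupling strength $\|\Pi V(\boldsymbol\epsilon)\chi\|$, where $\Pi$ projects on the resonant dressed partners. For a single polarization-independent doublet, this strength must have one value $\Omega'>0$ for all probed states and all $\boldsymbol\epsilon$.

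Take the quantization axis along the spin of $\chi$ and set $\epsilon_-=1$. Equation (5) gives $\Omega'\le\Omega$, so our scheme reaches the largest possible splitting. This splitting equals that of the bare $S_{1/2}\leftrightarrow P_{1/2}$ transition in a linear field, apart from the small difference in $R$.

Removing one spin state is also necessary. Suppose there were two orthonormal probed states, with $S$ components $\chi_1$ and $\chi_2$. Apply the polarization identity first in $\boldsymbol\epsilon$ and then in the probed state. The six vectors $\Pi V(\mathbf e_q)\chi_i$ would be nonzero and mutually orthogonal. This is impossible, since they lie in the image under $\Pi$ of the four-dimensional level $P$.

## IV. Discussion and Conclusion

**Auxiliary field errors.** Errors in the amplitudes or polarizations of fields 1 and 2 cannot shift the dark states. The six states of $P$ and $Y$ couple to only two $X$ states, so at least four combinations remain at zero energy. Such errors do change the couplings in Eq. (8) at first order. A relative error $\eta$ in the amplitude ratio of the two fields changes the $\epsilon_+$ and $\epsilon_0$ legs by $2\eta/3$ and $\eta/2$, respectively. In field 3, a small wrong-handed component of Rabi frequency $\Omega_3'$ changes the limiting splitting to $(\Omega^2+\Omega_3'^2)^{1/2}$. This offset does not depend on the signal polarization and can be measured with the signal off.

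**Level shifts.** Small level shifts enter the splitting only at second order. Let $\Sigma$ equal $+1$ on $S$ and $X$, and $-1$ on $P$, $Y$ and $Z$. Then $\Sigma H\Sigma=-H$. A detuning, Zeeman shift or light shift $W$ acts within levels and commutes with $\Sigma$, so

$$
\Sigma(H+W)\Sigma=-(H-W).\tag{13}
$$

The two eigenvalues of the doublet are simple, hence analytic in $W$. By Eq. (13), their difference is even in $W$. The shifts must still be small compared with $\hbar\Omega$.

Differential shifts of the $D$ states can be trimmed. Relative to $D_-$, a detuning of field 2 shifts $(D_+,D_0)$ in proportion to $(\frac23,\frac12)$. An axial magnetic field shifts them by $(\frac{10}9,\frac76)\mu_BB$. These two controls are independent.

**Choice of levels.** For the rubidium $36S_{1/2}\leftrightarrow36P_{3/2}$ transition of Ref. [4], one can take $X=35S_{1/2}$, $Y=34P_{1/2}$ and $Z=35P_{1/2}$. The quantum defects of Ref. [14] place the auxiliary fields near 283, 109 and 99 GHz. Their nearest unwanted resonances are about 2 GHz away. Rabi frequencies of $2\pi\times100$ MHz then cause light shifts of order 1 MHz, which would need trimming for a percent-level measurement at $\Omega=2\pi\times10$ MHz. With or without dressing, the signal also lies about 0.2 GHz from $36P_{3/2}\leftrightarrow37S_{1/2}$. These figures are estimates. Equations (10)–(12) are proved for the five-level model, and a full error budget would have to include the neighboring levels.

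In conclusion, the polarization insensitivity found in Ref. [4] cannot be extended to elliptical fields by choosing other alkali levels, but it can be extended by dressing. The cost is three auxiliary fields with controlled amplitudes and polarizations, and an upper limit on the signal amplitude. In return, a single doublet measures the total field amplitude for any polarization and direction of arrival.

## Appendix A: Number of eigenenergies

Exchanging the levels if necessary, we take $J'=J$ or $J'=J+1$. We represent the polarization by

$$
\epsilon_0=\sqrt\ell,\qquad\epsilon_+=\sqrt{1-\ell},\qquad\epsilon_-=0,
$$

which satisfies Eq. (1). This is the natural frame used in Ref. [15]. In this frame $V$ is bidiagonal. Up to a common factor and irrelevant signs,

$$
V_{m,m}=\sqrt{\ell\,p_m},\qquad V_{m+1,m}=\sqrt{(1-\ell)c_m},
$$

where the squared Clebsch-Gordan coefficients are

$$
\begin{aligned}
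J'=J+1:&\quad p_m=(J+1)^2-m^2,&c_m&=\tfrac12(J+m+1)(J+m+2),\\
J'=J:&\quad p_m=m^2,&c_m&=\tfrac12(J-m)(J+m+1).
\end{aligned}\tag{A1}
$$

The matrix $K=V^\dagger V$ is tridiagonal, with

$$
K_{mm}=\ell p_m+(1-\ell)c_m,\qquad K_{m,m+1}=\sqrt{\ell(1-\ell)\,c_mp_{m+1}}.\tag{A2}
$$

A Hermitian tridiagonal matrix with no vanishing off-diagonal entry has simple eigenvalues, because the first component of an eigenvector determines all the others.

Let $0<\ell<1$. If $J'=J+1$, or if $J'=J$ is a half-integer, all $p_m$ with $|m|\le J$ are positive. Then $V$ is injective and no off-diagonal entry in Eq. (A2) vanishes. Hence $K$ has $2J+1$ distinct positive eigenvalues, which give $4J+2$ nonzero eigenenergies. For $J'=J+1$, two uncoupled states add the eigenenergy zero. This proves the first two cases of Eq. (3).

If $J'=J$ is an integer, then $p_0=0$ and $V$ separates into two blocks. One maps $m=-J,\dots,-1$ to $m'=-J,\dots,0$. The other maps $m=0,\dots,J$ to $m'=1,\dots,J$. Since $p_{-m}=p_m$ and $c_{-m-1}=c_m$, the blocks are transposes of each other under $m\to-m$ and have the same nonzero singular values. By the argument above, the first block has $J$ distinct positive singular values. Including zero, there are $2J+1$ eigenenergies, which is the third case.

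## Appendix B: Ellipticity-independent lines

Suppose that $\lambda>0$ is an eigenvalue of $K$ throughout an interval of $\ell$. The determinant of a tridiagonal matrix involves its off-diagonal entries only through their squares, so $\det(K-\lambda)$ is a polynomial in $\ell$. Hence $\lambda$ is an eigenvalue for all $\ell\in[0,1]$.

Put $t=\sqrt{1-\ell}$. Near $t=0$, the matrix $K$ is symmetric and analytic in $t$, so its eigenvalues form analytic branches [16]. These start at the values $p_m$, and one of them must be constant. For $|m|\ne\frac12$ there is no first-order shift. The diagonal coefficient of $t^2$ in second-order perturbation theory is

$$
\begin{aligned}
\sigma_m&=c_m-p_m+\frac{c_mp_{m+1}}{p_m-p_{m+1}}+\frac{c_{m-1}p_m}{p_m-p_{m-1}}\\
&=p_m\left[\frac{c_m}{p_m-p_{m+1}}+\frac{c_{m-1}}{p_m-p_{m-1}}-1\right].
\end{aligned}\tag{B1}
$$

Terms involving states outside the level vanish automatically by Eq. (A1).

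**Case $J'=J+1$.** Equation (B1) becomes

$$
\sigma_m=-p_m\,\frac{(J+1)^2+3m^2-1}{4m^2-1}.\tag{B2}
$$

At $t=0$ the only degeneracies are between $m$ and $-m$. There are four possibilities.

- For $|m|\ge\frac32$, the two states are at least three steps apart and do not mix at order $t^2$. Both branches have the coefficient $\sigma_m<0$, so neither is constant.
- For $|m|=\frac12$, the two states mix at first order. The shifts $\pm t\sqrt{c_{-1/2}\,p_{1/2}}$ are nonzero.
- For $m=0$, we have $\sigma_0=J(J+2)p_0$, which vanishes only for $J=0$.
- For $|m|=1$, the two states mix at order $t^2$ through $m=0$. The off-diagonal coefficient has magnitude $\sqrt{c_{-1}p_0c_0p_1}/(p_0-p_1)=p_1(J+1)^2/2$. The two branches thus have coefficients $p_1[(J+1)^2-4]/6$ and $-p_1[5(J+1)^2+4]/6$. One of these vanishes only for $J=1$.

**Case $J'=J$, half-integer.** A constant eigenvalue would equal some $p_m$ at $\ell=1$ and some $c_{m'}$ at $\ell=0$. But $4p_m$ is odd and $4c_{m'}$ is even.

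**Case $J'=J$, integer.** By Appendix A, it suffices to consider the block with $m\le-1$. Its eigenvalues are simple for $0<\ell<1$, and by Eq. (A1) they are also simple at both end points. They therefore keep their order. The $k$th smallest runs from $k^2$ at $\ell=1$ to $k(2J+1-k)/2$ at $\ell=0$, so it can be constant only if $2J+1=3k$. Equation (B1) then gives

$$
\sigma_{-k}=\frac{k^2\,[J(J+1)+1-3k^2]}{4k^2-1}=\frac{3k^2(1-k^2)}{4(4k^2-1)}.\tag{B3}
$$

This vanishes only for $k=1$, that is, for $J=1$.

**The three remaining transitions.** For $0\leftrightarrow1$, we have $K=1$. For $1\leftrightarrow1$, the block with $m=-1$ equals $1$. For $1\leftrightarrow2$, Eq. (A2) gives

$$
\det(K-3)=\ell(1-\ell)^2(-6+18-12)=0.
$$

Each has a constant nonzero eigenvalue, which completes the proof of Eq. (4).

## Appendix C: Position and weight of the doublet

Write $H=\frac\hbar2(C+C^\dagger)$, where $C$ maps the four states of $S$ and $X$ to the eight states of $P$, $Y$ and $Z$. Let $\mu_1\le\dots\le\mu_4$ be the eigenvalues of $M=C^\dagger C$, with orthonormal eigenvectors $v_j$.

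We show below that $\mu_1>0$. The nonzero eigenvalues of $H$ are then $\pm\frac\hbar2\sqrt{\mu_j}$, with eigenvectors $(v_j\pm Cv_j/\sqrt{\mu_j})/\sqrt2$. The null vectors of $H$ have no $S$ or $X$ component. In particular, $\Omega_{\rm AT}=\sqrt{\mu_1}$, and $|S{\uparrow}\rangle$ has equal weights $w/2$ in the two peaks, where $w=|\langle S{\uparrow}|v_1\rangle|^2$.

For $v=a|S{\uparrow}\rangle+b|S{\downarrow}\rangle+x|X{\uparrow}\rangle+y|X{\downarrow}\rangle$, Eqs. (5) and (6) give

$$
\begin{aligned}
\|Cv\|^2={}&|\sqrt3\,\Omega\epsilon_+a+\Omega_1x|^2+\tfrac12\Omega_1^2|x|^2\\
&+\left|\Omega(\sqrt2\,\epsilon_0a+\epsilon_+b)+\Omega_1y/\sqrt3\right|^2+\tfrac13\Omega_1^2|y|^2\\
&+\Omega^2|\epsilon_-a+\sqrt2\,\epsilon_0b|^2+3\Omega^2|\epsilon_-b|^2+\Omega_3^2|b|^2.
\end{aligned}\tag{C1}
$$

Let $0\le\mu\le\Omega_1^2/3$. Minimizing $\|Cv\|^2-\mu\|v\|^2$ over $x$ and $y$, by completing the squares, leaves

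$$
\begin{aligned}
Q_\mu(a,b)={}&\Omega^2\Big[f_+|\epsilon_+a|^2+f_0\,|\epsilon_0a+\epsilon_+b/\sqrt2|^2+|\epsilon_-a+\sqrt2\,\epsilon_0b|^2+3|\epsilon_-b|^2\Big]\\
&+(\Omega_3^2-\mu)|b|^2-\mu|a|^2,
\end{aligned}\tag{C2}
$$

where

$$
f_+(\mu)=\frac{3\Omega_1^2-6\mu}{3\Omega_1^2-2\mu},\qquad f_0(\mu)=\frac{2\Omega_1^2-6\mu}{2\Omega_1^2-3\mu}.\tag{C3}
$$

On this range of $\mu$, we have $0\le f_0\le f_+\le1$, and $f_0$ is decreasing.

**The outer eigenvalues.** For $a=0$ and $\mu=\Gamma^2$, every term of Eq. (C2) is nonnegative. Thus $M\ge\Gamma^2$ on a three-dimensional subspace, and the min-max principle gives $\mu_2\ge\Gamma^2$.

**Upper bound on $\mu_1$.** At $\mu=0$ we have $f_+=f_0=1$, so $Q_0(1,0)=\Omega^2$. There is therefore a vector $u$ with $\langle S{\uparrow}|u\rangle=1$ and $\langle u|M|u\rangle=\Omega^2$. Since $\|u\|\ge1$, it follows that $\mu_1\le\Omega^2<\Gamma^2$.

**Lower bound on $\mu_1$.** Put $\mathbf n=(0,\epsilon_+/\sqrt2,\sqrt2\,\epsilon_0)$ and $\boldsymbol\epsilon=(\epsilon_+,\epsilon_0,\epsilon_-)$. The square bracket in Eq. (C2) is at least

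$$
f_0\,\|a\boldsymbol\epsilon+b\,\mathbf n\|^2\ge f_0\,|a+\kappa b|^2,\qquad
\kappa=\epsilon_0^*\epsilon_+/\sqrt2+\sqrt2\,\epsilon_-^*\epsilon_0,
$$

where the last step is a projection on the unit vector $\boldsymbol\epsilon$. The Cauchy-Schwarz inequality gives

$$
|\kappa|^2\le\tfrac52|\epsilon_0|^2(1-|\epsilon_0|^2)\le\tfrac58 .
$$

Set $A=\Omega^2f_0(\Omega^2)$ and $B=\Omega_3^2-\Omega^2$. Both are positive because $\Omega<\Gamma$. For $0\le\mu\le\Omega^2$,

$$
Q_\mu(a,b)\ge A|a+\kappa b|^2+B|b|^2-\mu|a|^2.\tag{C4}
$$

Applying the Cauchy-Schwarz inequality to $a=(a+\kappa b)-\kappa b$ yields

$$
|a|^2\le\left(\frac1A+\frac{|\kappa|^2}{B}\right)\left(A|a+\kappa b|^2+B|b|^2\right).\tag{C5}
$$

By Eqs. (9) and (C3), the first factor is at most $(1+\delta)/\Omega^2$. Hence $Q_\mu\ge0$ at $\mu=\Omega^2/(1+\delta)$, so $\mu_1\ge\Omega^2/(1+\delta)>0$. This proves Eq. (10).

**The weight.** With the vector $u$ found above,

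$$
\begin{aligned}
1=|\langle S{\uparrow}|u\rangle|^2
&\le\langle u|M|u\rangle\,\langle S{\uparrow}|M^{-1}|S{\uparrow}\rangle\\
&\le\Omega^2\left(\frac w{\mu_1}+\frac{1-w}{\Gamma^2}\right)
\le w(1+\delta)+(1-w)\frac{\Omega^2}{\Gamma^2}.
\end{aligned}\tag{C6}
$$

Rearranging gives Eq. (11).

**Sharpness.** For $\epsilon_-=1$ and for $\epsilon_0=1$, the variables $a$ and $b$ decouple in Eq. (C2). The lowest eigenvalue then satisfies $\mu_1=\Omega^2$ and $\mu_1=\Omega^2f_0(\mu_1)$, respectively. These give the two values quoted in Sec. III B.
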